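\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\U{{\mathbb U}}
\def\cA{{\mathcal A}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\HH{{\rm H}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Gal{{\rm Gal}}
\def\GL{{\rm GL}}
\def\Mat{{\rm Mat}}
\def\Pic{{\rm Pic}}
\def\tr{{\rm tr}}
\def\discr{{\rm discr}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\ov{\overline}

\title{On the inverse problem for endomorphism rings\\ of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

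\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every order in an abelian number field or in a rational quaternion
division algebra is the geometric endomorphism ring of an absolutely simple abelian variety
over $\Q$. For any number field $k$ we determine all rings of $k$-endomorphisms of abelian
varieties over $k$. We also show that every division algebra with a positive involution is the
geometric endomorphism algebra of a motive of weight two over $\Q$.
\end{abstract}

{\small
\tableofcontents
}

\section{Introduction}

This paper is about the rings that occur as endomorphism rings of abelian varieties over a
fixed number field, when no restriction is placed on the dimension.

Number fields $k$ are regarded as subfields of $\C$. We write $\bar k$ for the algebraic closure
of $k$ in $\C$, $\Ga_k$ for $\Gal(\bar k/k)$, and $\ov A$ for the base change to $\bar k$ of an
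abelian variety $A$ over $k$. Algebras are non-zero and of finite dimension over $\Q$.

A conjecture attributed to Coleman predicts that abelian varieties of a given dimension over
number fields of a given degree have only finitely many endomorphism rings, see \cite{OSZ}.
For instance, only thirteen imaginary quadratic orders come from elliptic curves over $\Q$.
The complementary question is which rings appear once the dimension is allowed to grow.

\medskip

\noindent{\bf The inverse problem for $\End(\ov A)$.}
{\em Which rings are isomorphic to $\End(\ov A)$ for some abelian variety $A$ over $\Q$?
In particular, does every quadratic order occur, and does every quaternion order occur?}

\medskip

\noindent{\bf The inverse problem for $\End(A)$.}
{\em Given a number field $k$, which rings are isomorphic to the ring $\End(A)$ of
$k$-endomorphisms of some abelian variety $A$ over $k$?}

\medskip

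The first problem is the harder one. If $\End(\ov A)$ has no zero divisors, then $A$ is
absolutely simple, so it cannot be obtained by Weil restriction from a larger field.

Let us say that an algebra is of {\em Schur type} if it is isomorphic to $\End_H(W)$, where $W$
is a finite-dimensional rational representation of a finite group $H$. All abelian number fields
and all quaternion algebras over $\Q$ are of Schur type (Lemma \ref{schur}).
Our results are the following.

\begin{main} \label{A}
Let $\La$ be an order in an algebra of Schur type. There are abelian varieties $A$ over $\Q$, of
arbitrarily large dimension, such that $\End(A)=\End(\ov A)\cong\La$. In particular, every order
in an abelian number field or in a quaternion division algebra over $\Q$ is the geometric
endomorphism ring of an absolutely simple abelian variety over $\Q$.
\end{main}

Thus in Coleman's conjecture the bound on the dimension cannot be traded for a bound on the
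rank of $\End(\ov A)$, even for absolutely simple abelian varieties over $\Q$. For orders in
abelian fields we can also prescribe the action of the Galois group on $\End(\ov A)$, see
Corollary \ref{action}.

An involution $*$ of a semisimple algebra is {\em positive} if $\tr(xx^*)>0$ for all $x\neq0$,
where $\tr$ is the reduced trace to $\Q$. The second problem has a complete answer.

\begin{main} \label{B}
Let $k$ be a number field. A ring is isomorphic to $\End(A)$ for a non-zero abelian variety $A$
over $k$ if and only if it is an order in a semisimple algebra that admits a positive involution.
\end{main}

We do not solve the first problem for algebras that are not of Schur type, such as totally
real cubic fields that are not Galois. However, the restriction disappears if one passes from
weight one to weight two. By a motive we mean a pure motive for homological equivalence, with
rational coefficients.

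\begin{main} \label{C}
Let $D$ be a division algebra that admits a positive involution. There is a direct summand
$\cM$ of the motive of a smooth projective variety over $\Q$, with cohomology concentrated in
degree $2$, such that $\End(\cM)=\End(\cM_{\ov\Q})\cong D$.
\end{main}

Let us recall what was known. Over $\C$, every division algebra with a positive involution is an
endomorphism algebra, by the work of Albert and Shimura \cite{Shi63}; see \cite{OP88} for a
construction in arbitrary characteristic. Specialisation \cite{Noo95} gives examples over number
fields, but with no control of the field. Over $\Q$, explicit families of curves have provided
particular rings. Zarhin obtained $\Z$ and $\Z[\zeta_p]$ from hyperelliptic and superelliptic
Jacobians, see \cite{Zar}. Real multiplication by $\Q(\zeta_p+\zeta_p^{-1})$ appears in
\cite{Mes91, TTV91}, and the Hamilton quaternion algebra appears in \cite{CLV}.
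Ellenberg \cite{Ell01} used Galois covers of $\PP^1$ to make certain other subfields of
cyclotomic fields act on Jacobians. In the opposite direction, Fit\'e and Goodman \cite{FG} showed
that an imaginary quadratic field which is the geometric endomorphism algebra of an abelian
threefold over $\Q$ has class number one. We are not aware of an earlier result that realises
all quadratic fields or all quaternion algebras over $\Q$, let alone all their orders.

The closest results to Theorem \ref{A} are those of Boggi and Looijenga \cite{BL} and of
Landesman, Litt and Sawin \cite{LLS}. They prove, under suitable hypotheses, that the Jacobian of
a very general complex curve with an action of a finite group $G$ has endomorphism algebra
$\Q[G]$. The moduli spaces of such curves are in general far from rational, so these theorems do
not give examples over $\Q$. We use instead the curves in a linear system on a Godeaux--Serre
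surface \cite{Ser58}. This family has a rational base, and its monodromy is still large enough to
determine the endomorphism algebra. To prescribe the order, we choose a period lattice that
contains the order as a saturated submodule; a device of this kind is used in the proof of
\cite[Thm.~4.6]{OSZ}. The resulting isogeny has to be defined over $\Q$, and we arrange this by
building torsion line bundles into the surface.

\medskip

The paper is arranged as follows. Section \ref{prelim} collects the facts we need about algebras,
isogenies, surfaces and specialisation. In Section \ref{mono} we compute the commutant of the
monodromy of hyperplane sections with coefficients in a local system. Theorem \ref{A} is proved in
Section \ref{geom}, in a form that keeps track of the Galois action. Theorem \ref{B} is proved in
Section \ref{rational}, which is independent of Sections \ref{mono} and \ref{geom}.
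In Section \ref{motives} we deduce Theorem \ref{C}.

\section{Preliminaries} \label{prelim}

\subsection{Algebras}

\begin{lem} \label{schur}
Abelian number fields, quaternion algebras over $\Q$ and the algebras $\Mat_r(\Q)$ are of Schur
type. Products and tensor products of two algebras of Schur type are of Schur type.
\end{lem}
{\em Proof.} Let $K\subset\Q(\zeta_m)$. The group
$H=\langle\zeta_m\rangle\rtimes\Gal(\Q(\zeta_m)/K)$ acts on $W=\Q(\zeta_m)$. An endomorphism of $W$
that commutes with $\zeta_m$ is multiplication by some $a\in\Q(\zeta_m)$, and it commutes with $H$
exactly when $a\in K$. By the Kronecker--Weber theorem this covers all abelian fields.

By a theorem of Benard \cite{Ben71} and Fields \cite{Fie71}, every quaternion division algebra $D$
over $\Q$ is Brauer equivalent to a simple factor of some rational group algebra $\Q[H]$. The
corresponding irreducible representation has commutant $D^{\rm op}\cong D$. The algebra
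$\Mat_r(\Q)$ comes from the trivial group.

Finally, let $D_i=\End_{H_i}(W_i)$ for $i=1,2$. Then $D_1\otimes D_2$ is the commutant of
$H_1\times H_2$ on $W_1\otimes W_2$. The product $D_1\times D_2$ is the commutant of
$H_1\times H_2\times\{\pm1\}$ on $W_1\oplus W_2$, where $-1$ acts as $1$ on $W_1$ and as $-1$
on $W_2$. $\Box$

\medskip

Let $\La$ be an order in a semisimple algebra $D$, and let $\discr(\La)\neq0$ be the discriminant of
the integral bilinear form $\tr(xy)$ on $\La$. An order $R$ containing $\La$ satisfies
$\tr(R\La)\subset\Z$, so it lies in the dual lattice of $\La$. Hence
\begin{equation} \label{disc}
\discr(\La)\cdot R\subset\La\quad\text{for every order $R$ of $D$ containing $\La$.}
\end{equation}

\subsection{Abelian varieties}

Let $A$ be a complex abelian variety and let $D=\End(A)\otimes\Q$. Any lattice
$T'\subset\HH_1(A,\Q)$ is the period lattice of an abelian variety isogenous to $A$, whose
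endomorphism ring is $\{a\in D: aT'\subset T'\}$.

\begin{lem} \label{order}
Let $\La\subset O\subset\End(A)$ be orders in $D$ and let $n=|\discr(\La)|$. Suppose that $P$ is a
point of $A$ whose annihilator in $O$ is $nO$. Then $\End(A)=O$ and $\End(A/\La P)=\La$, as
subrings of $D$.
\end{lem}
{\em Proof.} Let $T=\HH_1(A,\Z)$ and let $x\in\frac1nT$ be a lift of $P$. Let $R$ be any order
containing $\La$. We claim that
\begin{equation} \label{ann}
\{b\in R: bx\in T\}\subset nO.
\end{equation}
Indeed, let $b\in R$ be such that $bx\in T$. By (\ref{disc}) we have $nb\in O$. Since $nb$ kills
$P$, it lies in $nO$, so $b\in O$. Now $b$ itself kills $P$, hence $b\in nO$.

If $a\in\End(A)$, then $nax\in T$. Thus (\ref{ann}) with $R=\End(A)$ gives $a\in O$.

The period lattice of $A/\La P$ is $T'=T+\La x$, so $R=\End(A/\La P)$ contains $\La$. For $a\in R$ we
have $ax\in T'$, that is, $(a-\lambda)x\in T$ for some $\lambda\in\La$. By (\ref{ann}) and
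(\ref{disc}) we get $a-\lambda\in nO\subset\La$. $\Box$

\subsection{Surfaces}

The next lemma is the construction of \cite[\S20]{Ser58}, carried out over $\Q$.

\begin{lem} \label{GS}
Let $G$ be a finite group and let $n\geq1$. Let $\mu$ be the product of copies of the group scheme
$\mu_n$ indexed by $G$, on which $G$ acts by translating the indices. There is a smooth projective
surface $\tilde X$ over $\Q$ with a free action of $\mu\rtimes G$ such that $\tilde X(\C)$ is
connected and simply connected.
\end{lem}
{\em Proof.} The group scheme $\mu\rtimes G$ has a faithful representation $V_0$ over $\Q$ by
monomial matrices of size $|G|$. Put $V=(\Q\oplus V_0)^{\oplus3}$, where $\Q$ is the trivial
representation. A non-trivial element of $\mu(\C)\rtimes G$ does not act on
$(\Q\oplus V_0)\otimes\C$ as a scalar, so its eigenspaces in $V\otimes\C$ have codimension at least
$3$. Hence the action on $\PP(V)$ is free outside a closed subset $F$ of codimension at least $3$.

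The quotient $\PP(V)/(\mu\rtimes G)$ is a projective variety over $\Q$, smooth outside the image of
$F$. By Bertini's theorem it has a smooth two-dimensional linear section over $\Q$ that misses the
image of $F$. The inverse image $\tilde X$ of this section is a smooth complete intersection
surface in $\PP(V)$. It is connected and simply connected by the Lefschetz theorem. $\Box$

\subsection{Specialisation}

We use Serre's form of Hilbert's irreducibility theorem \cite[\S10.6]{Ser89}.

\begin{lem} \label{HIT}
Let $B$ be a dense open subset of $\PP^N_k$, and let $\mathcal V$ be a lisse $\Q_\ell$-sheaf on
$B$. There is a point $b\in B(k)$ such that every endomorphism of the stalk $\mathcal V_{\bar b}$
that commutes with an open subgroup of $\Ga_k$ also commutes with a subgroup of finite index of
$\pi_1(B(\C),b)$.
\end{lem}
{\em Proof.} The monodromy group $\mathcal G$ of $\mathcal V$, that is, the image of the \'etale
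fundamental group of $B$, is a compact $\ell$-adic Lie group. Its Frattini subgroup is therefore
open. By Hilbert's theorem there is a $b\in B(k)$ for which $\Ga_k$ surjects onto the Frattini
quotient of $\mathcal G$, and hence onto $\mathcal G$. An open subgroup of $\Ga_k$ then maps onto a
subgroup of finite index of $\mathcal G$. Its inverse image in $\pi_1(B(\C),b)$ also has finite
index. $\Box$

\section{Hyperplane sections detect endomorphisms} \label{mono}

In this section we work over $\C$, in the classical topology. Let $Z$ be a smooth connected
projective surface, let $z\in Z$, and let $\cL$ be a very ample line bundle on $Z$. Write $E$ for
the exceptional curve of the blow-up of $Z$ at $z$. We call $\cL$ {\em sufficiently ample} if, for
some $z$, the pullback of $\cL$ twisted by $-2E$ is very ample on this blow-up. All large enough
powers of an ample line bundle are sufficiently ample.

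Let $B\subset|\cL|$ be the open set of smooth curves, and write $C_b$ for the curve given by
$b\in B$. If $\U$ is a local system of finite-dimensional $\Q$-vector spaces on $Z$, then the
groups $\HH_1(C_b,\U)$ form a local system on $B$, on which $\End(\U)$ acts.

The following statement is close to known properties of the Radon transform \cite{Bry86} and to
Katz's results on hyperplane sections with coefficients \cite{Kat05}. We give a direct proof. For
the standard facts of Picard--Lefschetz theory used in it, see \cite{Lam81} or
\cite[Ch.~2, 3]{Voi03}.

\begin{prop} \label{radon}
Assume that $\cL$ is sufficiently ample and that $\HH_1(Z,\U)=0$. For any $b\in B$ and any
subgroup $\Pi'$ of finite index in $\Pi=\pi_1(B,b)$, the natural map
$$\End(\U)\longrightarrow\End_{\Pi'}\big(\HH_1(C_b,\U)\big)$$
is an isomorphism.
\end{prop}
{\em Proof.} A general curve $\tilde C$ in $|\cL(-2E)|$ is smooth and connected, and meets $E$
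transversally in two points $z_1,z_2$. Its image $C_0\in|\cL|$ has an ordinary node at $z$ and no
other singularity. Blowing up does not change the fundamental group, so the Lefschetz theorem shows
that $\pi_1(\tilde C)\to\pi_1(Z)$ is surjective.

Let $\Sigma=|\cL|\setminus B$, and let $\Sigma_0\subset\Sigma$ be the set of curves whose only
singularity is one ordinary node. The pairs consisting of a curve in $|\cL|$ and a singular point
of it form a projective bundle over $Z$, and $\Sigma_0$ is identified with a non-empty Zariski open
subset of this bundle. Hence $\Sigma$ is an irreducible hypersurface, $\Sigma_0$ is a smooth dense
open subset of it, and sending a curve to its node induces a surjection
\begin{equation} \label{node}
\pi_1(\Sigma_0,C_0)\longrightarrow\pi_1(Z,z).
\end{equation}

The assertion does not depend on $b$, so we take $b$ close to $C_0$. Put $V=\HH_1(C_b,\U)$. The
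vanishing cycle $\delta\subset C_b$ lies in a small ball around $z$, over which we identify $\U$
with the constant local system with fibre $\U_z$. Define
$$i:\U_z\longrightarrow V,\quad u\mapsto\delta\otimes u,\qquad\qquad c:V\longrightarrow\U_z,$$
where $c$ is intersection with $\delta$. A small loop around $\Sigma$ at $C_0$ acts by the Dehn
twist along $\delta$, which is supported in the ball. It therefore acts on $V$ as $1+N$, where
$N=\pm\, ic$. We have $ci=0$, so $N^2=0$. We need three more facts.

\medskip

(a) {\em The map $i$ is injective and the map $c$ is surjective.}

Since $\pi_1(\tilde C)\to\pi_1(Z)$ is surjective, there is a path from $z_1$ to $z_2$ in $\tilde C$
whose image is a contractible loop in $Z$. We can assume that it meets $z_1$ and $z_2$ only at its
ends. It deforms to a loop $\alpha$ in $C_b$ which crosses $\delta$ exactly once and is
contractible in $Z$. Every $u\in\U_z$ thus extends to a flat section of $\U$ along $\alpha$, and
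$c(\alpha\otimes u)=\pm u$. Likewise, a linear form $u^*$ on $\U_z$ gives a class
$\alpha\otimes u^*\in\HH_1(C_b,\U^*)$. Its intersection with $i(u)$ is $\pm u^*(u)$, so $i$ is
injective.

\medskip

(b) {\em For every $\gamma\in\pi_1(Z,z)$ there is a $\tau\in\Pi$ such that $\tau i=\pm\, i\gamma$.}

By (\ref{node}) there is a loop in $\Sigma_0$ along which the node traces out $\gamma$. Push this
loop off $\Sigma$, inside a tubular neighbourhood of $\Sigma_0$, to a loop $\tau$ in $B$ based at
$b$. Each curve on $\tau$ meets a small ball around the moving node in an annulus, and $\delta$ is
transported as the core of this annulus. Thus $\delta$ returns to $\pm\delta$, while its coefficient
is transported along $\gamma$.

\medskip

(c) {\em The $\Pi$-translates of $i(\U_z)$ span $V$.}

Choose a Lefschetz pencil containing $C_b$. Blow up its base points, and let $Z^\circ$ be the
complement of a smooth fibre other than $C_b$. Up to homotopy, $Z^\circ$ is obtained from $C_b$ by
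attaching a disc along each vanishing cycle of the pencil. Hence $\HH_1(Z^\circ,\U)$ is the quotient
of $V$ by the sum of the subspaces analogous to $i(\U_z)$, one for each singular fibre. These are
$\Pi$-translates of $i(\U_z)$, because $\Sigma_0$ is connected.

The map $\pi_1(Z^\circ)\to\pi_1(Z)$ is surjective, and its kernel is normally generated by a small
loop around the removed fibre. This loop can be taken in an exceptional curve of the blow-up, which
meets $Z^\circ$ in a copy of $\C$. Thus $\pi_1(Z^\circ)=\pi_1(Z)$. The first homology of a local
system depends only on the representation of the fundamental group, so
$\HH_1(Z^\circ,\U)=\HH_1(Z,\U)=0$. This proves (c).

\medskip

An element $a\in\End(\U)$ acts on $V$ in such a way that $ai=ia$. By (a), the map in the statement
is injective. Conversely, let $\varphi\in\End(V)$ commute with $\Pi'$. Let $1+N'$ be a
$\Pi$-conjugate of $1+N$. For some $m\geq1$ the power $(1+N')^m=1+mN'$ comes from $\Pi'$, so
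$\varphi$ commutes with $N'$. Since $|\cL|$ is simply connected and $\Sigma$ is irreducible, the
conjugates of a small loop around $\Sigma$ generate $\Pi$. Hence $\varphi$ commutes with $\Pi$.

In particular, $\varphi$ preserves the image of $N$, which is $i(\U_z)$ by (a). So $\varphi i=ia$
for a unique $a\in\End(\U_z)$. For $\gamma$ and $\tau$ as in (b), with the same sign throughout,
$$\pm\, ia\gamma=\varphi\tau i=\tau\varphi i=\pm\, i\gamma a.$$
Thus $a$ commutes with $\pi_1(Z,z)$, that is, $a\in\End(\U)$. The endomorphism $\varphi-a$ of $V$
commutes with $\Pi$ and vanishes on $i(\U_z)$. By (c) it is zero. $\Box$

\section{Orders of Schur type occur as $\End(\ov A)$} \label{geom}

Theorem \ref{A} is the case $k=\Q$, $G=H$ of the following result, combined with Lemma \ref{schur}.

\begin{theo} \label{equiv}
Let $H$ be a normal subgroup of a finite group $G$, and let $W\neq0$ be a finite-dimensional
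rational representation of $G$. The group $\Delta=G/H$ acts on $D=\End_H(W)$ by conjugation. Let
$\La\subset D$ be a $\Delta$-stable order, let $k$ be a number field, and let $\rho:\Ga_k\to\Delta$
be a continuous homomorphism. Then there are abelian varieties $A$ over $k$, of arbitrarily large
dimension, with an isomorphism $\End(\ov A)\cong\La$ under which $\Ga_k$ acts through $\rho$.
\end{theo}
{\em Proof.} {\em Step 1: the lattice.} Let $M_0\subset W$ be the $\La$-module generated by a
$G$-stable lattice. It is $G$-stable, since $\La$ is $\Delta$-stable. Hence $O=\End_H(M_0)$ is a
$\Delta$-stable order of $D$ containing $\La$. Let $e_1,\ldots,e_r$ be a basis of $M_0$.

Let $L$ be the lattice of vectors in $\Z^{r+1}$ with coordinate sum zero, with a basis
$s_1,\ldots,s_r$. The representation $L\otimes\Q$ of the symmetric group $S_{r+1}$ is absolutely
irreducible. So we can replace $G$, $H$, $W$ by $G\times S_{r+1}$, $H\times S_{r+1}$, $W\otimes L$
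without changing $D$, $\Delta$ or the action of $\Delta$ on $D$. Put $M=M_0\otimes L$ and
$w=\sum_j e_j\otimes s_j$. Then $M$ is a lattice in $W$ stable under $G$ and $O$, and
\begin{equation} \label{w}
\{a\in D: aw\in M\}=O.
\end{equation}

{\em Step 2: the family.} Put $n=|\discr(\La)|$ and let $\tilde X$ be the surface given by Lemma
\ref{GS} for $G$ and $n$. Define $X=\tilde X/\mu$ and $Z=X/H$. Let $\cL$ be the pullback to $Z$ of a
high power of an ample line bundle on $X/G$, so that $\cL$ is sufficiently ample. The group $\Delta$
acts linearly on $\HH^0(Z,\cL)$, and it preserves the open set $B\subset|\cL|$ of smooth curves. All
this is defined over $\Q$.

For a geometric point $b$ of $B$, let $Y_b\subset X$ and $\tilde Y_b\subset\tilde X$ be the inverse
images of $C_b$. These curves are smooth, and they are connected because they are ample divisors.
Let $\cJ\to B$ be the relative Jacobian of the curves $Y_b$. The group $G$ acts on $\cJ$, compatibly
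with the action of $\Delta$ on $B$.

Each character of $\mu$, applied to the $\mu$-torsor $\tilde X\to X$, defines an $n$-torsion line
bundle on $X$ over $\Q$. The character group of $\mu$ is the $G$-module $(\Z/n)[G]$. Restricting
these line bundles to the curves $Y_b$ we obtain a $G$-equivariant homomorphism
\begin{equation} \label{tors}
(\Z/n)[G]\longrightarrow\cJ(B).
\end{equation}
Its composition with evaluation at any geometric point $b$ is injective. Indeed, $\tilde Y_b$ is
connected, so a non-trivial character gives a non-zero class in
$\HH^1(Y_b,\mu_n)=\Pic(Y_b)[n]$. Let $Q\in\cJ(B)$ be the image of $1$ under (\ref{tors}).

The abelian scheme $M\otimes\cJ$ is a power of $\cJ$. The ring $O$ acts on it through $M$, and $G$
acts diagonally. The fixed locus of $H$ is a smooth proper group scheme over $B$. Let $\cA\to B$ be
its identity component. This is an abelian scheme, equal to the image of $\sum_{h\in H}h$. It
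carries actions of $O$ and $\Delta$, and conjugation by $\Delta$ induces the given action on $O$.
Consider the section
$$P=\sum_{g\in G}gw\otimes gQ.$$
It is $G$-invariant and lies in the image of $\sum_{h\in H}h$, so it is a $\Delta$-invariant section
of $\cA$. Since $M$ is a free abelian group, the map $M\otimes(\Z/n)[G]\to M\otimes\cJ_b$ is injective
for every $b$. Hence $a\in O$ kills $P_b$ if and only if $agw\in nM$ for all $g\in G$. In view of
(\ref{w}) we conclude that
\begin{equation} \label{annP}
\text{the annihilator of $P_b$ in $O$ is $nO$, for every geometric point $b$ of $B$.}
\end{equation}

{\em Step 3: monodromy.} Let $\U$ be the local system $(X(\C)\times W)/H$ on $Z(\C)$. As $X(\C)$ is
connected, $\End(\U)=\End_H(W)=D$. The fundamental group of $Z(\C)$ is the finite group
$\mu(\C)\rtimes H$, so $\HH_1(Z(\C),\U)=0$. There are $D$-linear isomorphisms of local systems on
$B(\C)$ given on stalks by
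\begin{equation} \label{stalk}
\HH_1(\cA_b,\Q)\cong\big(W\otimes\HH_1(Y_b,\Q)\big)^H\cong\HH_1(C_b,\U).
\end{equation}
By Proposition \ref{radon}, $D$ acts faithfully on $\HH_1(\cA_b,\Q)$ and is the commutant of every
subgroup of finite index of $\pi_1(B(\C),b)$.

\medskip

{\em Step 4: twisting and specialisation.} Let $\sigma\in\Ga_k$ act on $\cA\times_\Q\bar k$ and on
$B\times_\Q\bar k$ by the composition of its usual action with $\rho(\sigma)$. These varieties are
quasi-projective, so Galois descent gives an abelian scheme $\cA^\rho\to B^\rho$ over $k$, which is
identified with $\cA\to B$ over $\bar k$. The section $P$ descends, being $\Delta$-invariant. The
vector space $\HH^0(Z,\cL)\otimes\bar k$ also descends, so $B^\rho$ is a dense open subset of a
projective space over $k$.

Apply Lemma \ref{HIT} to the rational $\ell$-adic Tate module of $\cA^\rho$. Let $b\in B^\rho(k)$ be
the resulting point, and let $A_1$ be the fibre of $\cA^\rho$ at $b$. Any endomorphism of
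$A_{1,\C}$ is defined over a number field, so it commutes with an open subgroup of $\Ga_k$. Its
action on $\HH_1(A_1(\C),\Q)$ therefore commutes with a subgroup of finite index of
$\pi_1(B(\C),b)$. By Step 3 we have $\End(\ov A_1)\otimes\Q=D$. By the definition of the twist,
$\Ga_k$ acts on this algebra through $\rho$.

The point $P_b$ lies in $A_1(k)$ and $\La$ is $\Delta$-stable, so the finite subgroup $\La P_b$ is
$\Ga_k$-stable. Hence $A=A_1/\La P_b$ and the isogeny $A_1\to A$ are defined over $k$. By
(\ref{annP}) and Lemma \ref{order} we have $\End(\ov A)=\La$, with $\Ga_k$ acting through $\rho$.

Finally, (\ref{stalk}) and the Euler characteristic of $C_b$ give
$\dim A\geq(g(C_b)-1)\dim W$, where $g(C_b)$ is the genus. This tends to infinity with the power
chosen in Step 2. $\Box$

\begin{cor} \label{action}
Let $\La$ be an order in an abelian number field $K$, let $k$ be a number field, and let
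$\rho:\Ga_k\to\Aut(\La)$ be any continuous homomorphism. There is an absolutely simple abelian
variety $A$ over $k$ such that $\End(\ov A)\cong\La$, with $\Ga_k$ acting through $\rho$.
\end{cor}
{\em Proof.} Embed $K$ in $\Q(\zeta_m)$, and take $H$ and $W=\Q(\zeta_m)$ as in the proof of Lemma
\ref{schur}. Let $G$ be the semidirect product of $\langle\zeta_m\rangle$ with the inverse image of
$\Aut(\La)\subset\Gal(K/\Q)$ in $\Gal(\Q(\zeta_m)/\Q)$. Then $G/H=\Aut(\La)$ acts on
$\End_H(W)=K$ in the natural way, and Theorem \ref{equiv} applies. $\Box$

\medskip

For example, given a quadratic order and a quadratic field $F$, the order is the geometric
endomorphism ring of an abelian variety over $\Q$ whose endomorphisms have $F$ as their minimal field
of definition. The construction also gives a statement about Jacobians.

\begin{cor}
For every finite group $G$ there is a smooth, projective, geometrically connected curve over $\Q$
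with a free action of $G$ defined over $\Q$, whose Jacobian $J$ satisfies $\End(\ov J)=\Z[G]$.
\end{cor}
{\em Proof.} Take $k=\Q$, $H=G$, $M=\Z[G]$, $w=1$ and $\La=O=\End_G(M)$. Then (\ref{w}) holds, so
Step 1 can be omitted. The map $x\mapsto\sum_g g\otimes gx$ is an isomorphism $\cJ\to\cA$. It takes
the action of $h\in G$ to right multiplication by $h^{-1}$ on $M$, and so identifies $\Z[G]$ with
$O$. For the point $b$ of Step 4, Lemma \ref{order} gives $\End(\ov A_1)=O$. Thus $Y_b$ is the
required curve. $\Box$

\section{The rings that occur as $\End(A)$} \label{rational}

Here we rely on two known results.
\begin{enumerate}
\itemsep=0pt
\item[(1)] A division algebra with a positive involution is the endomorphism algebra of complex
abelian varieties of arbitrarily large dimension \cite[Thm.~5]{Shi63}.
\item[(2)] For every complex abelian variety there is an abelian variety over $\ov\Q$ with the same
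endomorphism ring \cite[Cor.~1.5]{Noo95}.
\end{enumerate}

\noindent{\em Proof of Theorem \ref{B}.} The condition is necessary, by Poincar\'e's reducibility
theorem and the positivity of the Rosati involution of a polarisation defined over $k$.

Conversely, let $\La$ be an order in $D=\prod_j\Mat_{r_j}(D_j)$, where the $D_j$ are division
algebras, and let $*$ be a positive involution of $D$. The orthogonal complement of a left ideal for
the form $\tr(xy^*)$ is a left ideal. So the orthogonal projection onto a minimal left ideal is
right multiplication by an idempotent $e=e^*$. Each $D_j$ is isomorphic to such an algebra $eDe$,
and therefore has a positive involution.

By (1) there are complex abelian varieties $E_j$ of pairwise distinct dimensions such that
$\End(E_j)\otimes\Q=D_j$ and $\dim_{D_j}\HH_1(E_j,\Q)\geq r_j$. The product $\prod_jE_j^{r_j}$ has
endomorphism algebra $D$, and its first rational homology is isomorphic to $D\oplus V'$ for some
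$D$-module $V'$. Choose a $\La$-stable lattice $T'\subset V'$. An element of $D$ preserves the lattice
$\La\oplus T'$ if and only if it lies in $\La$. This gives a complex abelian variety with
endomorphism ring $\La$. By (2) there is an abelian variety $A_1$ over a finite Galois extension $F$
of $k$ with $\End(A_1)=\End(\ov A_1)\cong\La$.

Choose a prime $v$ of $k$ of odd residue characteristic which splits completely in $F$, and such
that $A_1$ has good reduction at all primes above $v$. Let $v_1$ be one of these primes. Choose
$t\in F^\times$ with valuation $1$ at $v_1$ and valuation $0$ at the other primes above $v$. Let
$A_2$ be the quadratic twist of $A_1$ by $F(\sqrt t)$. Since $-1$ is central, $\End(A_2)\cong\La$.

Let $\ell$ be prime to $v$. Some element of the inertia group at $v_1$ acts on the $\ell$-adic Tate
module of $A_2$ as $-1$. On the other hand, if $\sigma\in\Gal(F/k)$ and $\sigma\neq1$, then the
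conjugate ${}^\sigma\!A_2$ has good reduction at $v_1$, because $A_2$ has good reduction at
$\sigma^{-1}v_1\neq v_1$. So this inertia group acts trivially on the Tate module of
${}^\sigma\!A_2$. It follows that $\Hom_F({}^\sigma\!A_2,A_2)=0$.

Let $A$ be the Weil restriction of $A_2$ from $F$ to $k$. Its universal property gives
$$\End(A)=\Hom_F(A_F,A_2)=\bigoplus_{\sigma\in\Gal(F/k)}\Hom_F({}^\sigma\!A_2,A_2)=\End(A_2).$$
The inverse of this bijection is the ring homomorphism given by functoriality of Weil restriction.
Hence $\End(A)\cong\La$. $\Box$

\section{Motives of weight two} \label{motives}

The algebras in Theorem \ref{A} are of Schur type because the local system $\U$ used there has
finite monodromy. Proposition \ref{radon} needs no such assumption. We now apply it to the
homology of an abelian scheme, which raises the weight by one.

\begin{lem} \label{pel}
Let $D$ be a division algebra that admits a positive involution. There are a smooth, projective,
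geometrically connected surface $Z$ over $\Q$ and an abelian scheme $\cA\to Z$ with an action of an
order of $D$, defined over $\Q$, with the following properties. If $\U$ is the local system on
$Z(\C)$ with stalks $\HH_1(\cA_z,\Q)$, then $\End(\U)=D$, and some central element of
$\pi_1(Z(\C))$ acts on $\U$ as $-1$.
\end{lem}
{\em Proof.} By Theorem \ref{B} there is a polarised abelian variety $A_0$ over $\Q$ with
$\End(A_0)\otimes\Q=D$. Let $*$ be its Rosati involution and put $O=\End(A_0)\cap\End(A_0)^*$. Give
$A_1=A_0^m$ the product polarisation and the diagonal action of $O$. Put $V=\HH_1(A_1(\C),\Q)$, and
let $\psi$ be the Riemann form on $V$.

Consider abelian schemes of dimension $\dim A_1$ with a polarisation of the same degree as that of
$A_1$, an action of $O$ on which the Rosati involution induces $*$, and an isomorphism of the
$3$-torsion subgroup scheme with $A_1[3]$. They have a smooth quasi-projective fine moduli scheme
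over $\Q$; it is a twist of the usual one with full level $3$ structure, see \cite{Shi63} and
\cite[\S\S5, 8]{Kot92}. Let $S$ be the connected component that contains the point $A_1$. It is
geometrically connected, because this point is rational. Moreover, $S(\C)$ is the quotient of the
Hermitian symmetric domain of $\Aut_D(V,\psi)$ by a torsion-free arithmetic subgroup $\Phi$, and the
homology of the universal family is the representation $V$ of $\Phi$.

Let $\mathbf G$ be the derived group of the identity component of $\Aut_D(V,\psi)$. By Albert's
classification, $\mathbf G(\R)$ is a product of copies of ${\rm Sp}(2r,\R)$ (types I and II), or of
${\rm SO}^*(2r)$ (type III), or of groups ${\rm SU}(p,q)$ (type IV). In the last case $p=q$ for each
factor: the Lie algebra of $A_1$ over $\Q$ is a free $D$-module, so all complex embeddings of the
centre of $D$ occur in it with the same multiplicity. The numbers $r$ and $p$ are proportional to
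$m$. Hence for large $m$ the following statements hold.
\begin{itemize}
\itemsep=0pt
\item The commutant of $\mathbf G$ in $\End(V)$ is $D$. Indeed, the standard representations of the
factors of $\mathbf G_\C$ are irreducible, and in type IV they are not self-dual.
\item The group $\mathbf G(\R)$ has no compact factors. By Borel's density theorem the commutant of
$\Phi$ in $\End(V)$ is then also $D$.
\item The boundary of the Baily--Borel compactification $S^*$ of $S$ \cite{BB66} is empty or has
codimension at least $3$. In particular, $S^*$ is the Proj of the ring of pluricanonical forms on
$S$, so it is defined over $\Q$.
\end{itemize}

By Lemma \ref{GS} with $n=1$ and $G=\Z/2$ there is a smooth projective surface $Z_0$ over $\Q$ with
a geometrically simply connected \'etale double cover. Pull back the universal abelian scheme to
$S\times Z_0$ and take its quadratic twist by this cover. The action of $O$ is preserved, and the
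second factor of $\pi_1((S\times Z_0)(\C))=\Phi\times\Z/2$ acts on the homology of the fibres as
$-1$.

Let $Z$ be a general two-dimensional linear section of $S^*\times Z_0$ defined over $\Q$. It misses
the boundary, so it is a smooth projective surface in $S\times Z_0$. By the Lefschetz theorem for
smooth quasi-projective varieties \cite[Part II, \S\S1.2, 5.1]{GM88}, $Z(\C)$ is connected with
fundamental group $\Phi\times\Z/2$. The restriction of the twisted abelian scheme to $Z$ has the
required properties. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{C}.} Take $\cA\to Z$ and $\U$ as in Lemma \ref{pel}. A central
element of a group acts trivially on its homology with any coefficients. Here such an element acts
as $-1$, so $\HH_1(Z(\C),\U)=0$. Choose a sufficiently ample line bundle on $Z$ over $\Q$, and let
$B$ be the set of smooth curves in its linear system.

For $b\in B$ let $f:X_b\to C_b$ be the restriction of $\cA$ to $C_b$. The space
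$$V_b=\HH^1(C_b(\C),R^1f_*\Q)$$
is dual to $\HH_1(C_b,\U)$. By Proposition \ref{radon}, the commutant on $V_b$ of any subgroup of
finite index of $\pi_1(B(\C),b)$ is $D^{\rm op}$. The spaces $V_b\otimes\Q_\ell$ are the stalks of a
lisse sheaf on $B$, by smooth and proper base change. Choose $b\in B(\Q)$ by applying Lemma
\ref{HIT} to this sheaf.

The variety $X_b$ is smooth and projective over $\Q$. Pullback by multiplication by $2$ on the
fibres acts on $\HH^i(C_b(\C),R^jf_*\Q)$ as $2^j$. So the Leray spectral sequence degenerates, and
the projector onto the part of $\HH^*(X_b(\C),\Q)$ with $j=1$ is a polynomial in $[2]^*$ with
rational coefficients. It defines a direct summand $\cM$ of the motive of $X_b$ over $\Q$. The map
$\pi_1(C_b(\C))\to\pi_1(Z(\C))$ is surjective, so some loop in $C_b(\C)$ acts on $R^1f_*\Q$ as $-1$.
Hence the terms with $j=1$ and $i=0,2$ vanish, and the cohomology of $\cM$ is $V_b$, in degree $2$.

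Endomorphisms of $\cM_{\ov\Q}$ act faithfully on $V_b$. The graphs of the endomorphisms of $\cA$
given by Lemma \ref{pel} yield an inclusion $D^{\rm op}\subset\End(\cM)$. Conversely, an endomorphism
of $\cM_{\ov\Q}$ is the class of a cycle defined over a number field, so it commutes with an open
subgroup of $\Ga_\Q$. By the choice of $b$ it lies in $D^{\rm op}$. Since $D$ has an involution,
$D^{\rm op}\cong D$, and the theorem follows. $\Box$

{\small
\begin{thebibliography}{TTV91}

\bibitem[BB66]{BB66} W.L. Baily and A. Borel. Compactification of arithmetic quotients of bounded
symmetric domains. {\em Ann. of Math.} {\bf 84} (1966), 442--528.

\bibitem[Ben71]{Ben71} M. Benard. Quaternion constituents of group algebras.
{\em Proc. Amer. Math. Soc.} {\bf 30} (1971), 217--219.

\bibitem[BL]{BL} M. Boggi and E. Looijenga. Curves with prescribed symmetry and associated
representations of mapping class groups. arXiv:1811.09741.

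\bibitem[Bry86]{Bry86} J.-L. Brylinski. Transformations canoniques, dualit\'e projective, th\'eorie
de Lefschetz, transformations de Fourier et sommes trigonom\'etriques.
{\em Ast\'erisque} {\bf 140--141} (1986), 3--134.

\bibitem[CLV]{CLV} V. Cantoral-Farf\'an, D. Lombardo and J. Voight. Monodromy groups of Jacobians
with definite quaternionic multiplication. arXiv:2303.00804.

\bibitem[Ell01]{Ell01} J.S. Ellenberg. Endomorphism algebras of Jacobians.
{\em Adv. Math.} {\bf 162} (2001), 243--271.

\bibitem[Fie71]{Fie71} K.L. Fields. On the Brauer--Speiser theorem.
{\em Bull. Amer. Math. Soc.} {\bf 77} (1971), 223.

\bibitem[FG]{FG} F. Fit\'e and P. Goodman. Abelian threefolds with imaginary multiplication.
arXiv:2504.03860.

\bibitem[GM88]{GM88} M. Goresky and R. MacPherson. {\em Stratified Morse theory.} Springer, 1988.

\bibitem[Kat05]{Kat05} N.M. Katz. {\em Moments, monodromy, and perversity: a Diophantine
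perspective.} Ann. of Math. Studies {\bf 159}, Princeton University Press, 2005.

\bibitem[Kot92]{Kot92} R.E. Kottwitz. Points on some Shimura varieties over finite fields.
{\em J. Amer. Math. Soc.} {\bf 5} (1992), 373--444.

\bibitem[Lam81]{Lam81} K. Lamotke. The topology of complex projective varieties after S. Lefschetz.
{\em Topology} {\bf 20} (1981), 15--51.

\bibitem[LLS]{LLS} A. Landesman, D. Litt and W. Sawin. Big monodromy for higher Prym
representations. arXiv:2401.13906.

\bibitem[Mes91]{Mes91} J.-F. Mestre. Familles de courbes hyperelliptiques \`a multiplications
r\'eelles. In: {\em Arithmetic algebraic geometry (Texel, 1989)}, Birkh\"auser, 1991, 193--208.

\bibitem[Noo95]{Noo95} R. Noot. Abelian varieties---Galois representation and properties of
ordinary reduction. {\em Compositio Math.} {\bf 97} (1995), 161--171.

\bibitem[OP88]{OP88} F. Oort and M. van der Put. A construction of an abelian variety with a given
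endomorphism algebra. {\em Compositio Math.} {\bf 67} (1988), 103--120.

\bibitem[OSZ]{OSZ} M. Orr, A.N. Skorobogatov and Yu.G. Zarhin. On uniformity conjectures for
abelian varieties and K3 surfaces. {\em Amer. J. Math.} {\bf 143} (2021), 1665--1702.

\bibitem[Ser58]{Ser58} J-P. Serre. Sur la topologie des vari\'et\'es alg\'ebriques en
caract\'eristique $p$. In: {\em Symposium internacional de topolog\'{\i}a algebraica}, Mexico, 1958,
24--53.

\bibitem[Ser89]{Ser89} J-P. Serre. {\em Lectures on the Mordell--Weil theorem.} Vieweg, 1989.

\bibitem[Shi63]{Shi63} G. Shimura. On analytic families of polarized abelian varieties and
automorphic functions. {\em Ann. of Math.} {\bf 78} (1963), 149--192.

\bibitem[TTV91]{TTV91} W. Tautz, J. Top and A. Verberkmoes. Explicit hyperelliptic curves with real
multiplication and permutation polynomials. {\em Canad. J. Math.} {\bf 43} (1991), 1055--1064.

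\bibitem[Voi03]{Voi03} C. Voisin. {\em Hodge theory and complex algebraic geometry II.} Cambridge
University Press, 2003.

\bibitem[Zar]{Zar} Yu.G. Zarhin. Endomorphism algebras of abelian varieties with special reference
to superelliptic Jacobians. arXiv:1706.00110.

\end{thebibliography}
}

\end{document}
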